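\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}[2]{\langle #1\rangle_{#2}}

\title[Large gaps in dilates]
{Large Gaps in Dilates Beyond the Logarithmic Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11B25, 11B30, 11J71}
\keywords{Dilates, gaps, arithmetic progressions, short coordinates,
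Poisson approximation, finite Abelian groups}

\begin{document}

\begin{abstract}
For a prime \(p\), let \(g(p,n)\) be the largest integer such that every
\(n\)-element subset of \(\Z/p\Z\) has a nonzero dilate that misses
\(g(p,n)\) consecutive residues.  Shakan proved
\[
 g(p,n)\geq \frac{2p}{n}-2.
\]
Green asked whether the constant \(2\) can be replaced by \(100\) when
\(n=\lfloor\sqrt p\rfloor\), and pointed out that the answer is unknown
already for \(n\sim10\log p\), just beyond the reach of Dirichlet's
principle.  We settle the latter question.  For every \(C\), we show that
\[
 g(p,n)\geq\frac{Cp}{n}
 \qquad\text{whenever}\qquad
 n_0(C)\leq n\leq\exp\bigl(c(C)(\log p)^{1/5}\bigr).
\]
An analogous statement holds in every finite Abelian group whose order has
no small prime divisor.  The case \(n=\lfloor\sqrt p\rfloor\) remains open.

The proof converts additive relations of bounded length into coordinates
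over \(O(\log n)\) generators, until the remaining relations are too rare
to affect a truncated sieve.  A character that is small on the generators
sends the elements with coordinates close to rational points.  Dividing
this character by a suitable prime, and multiplying it by a random integer,
gives a point process that leaves an arc of length \(C/n\) empty with
probability bounded away from zero.
\end{abstract}

\maketitle

\section{Introduction}

Let \(p\) be a prime and put \(G_p:=\Z/p\Z\).  A \emph{dilate} of
\(A\subseteq G_p\) is a set \(tA=\{ta:a\in A\}\) with \(t\neq0\).  A
\emph{gap} of a set is a run of consecutive residues lying outside it.
For \(2\leq n<p\), write
\[
 g(p,n):=\min_{|A|=n}\ \max_{t\neq0}\
 \bigl(\text{length of the longest gap of }tA\bigr).
\]
Thus \(g(p,n)\geq L\) exactly when no set of \(n\) residues meets every
\(L\)-term arithmetic progression in \(G_p\).

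The average gap has length \(p/n-1\), and the known general bounds are
\begin{equation}\label{eq:known}
 \frac{2p}{n}-2\leq g(p,n)\leq\frac{3p\log p}{n}.
\end{equation}
The lower bound was proved by Shakan \cite{Shakan} with the polynomial
method.  The upper bound is the usual random construction: there are fewer
than \(p^2\) progressions of a given length, and \(n\) random residues miss
one of length at least \(3p\log p/n\) with probability at most \(p^{-3}\).

Problem~32 in Green's list \cite{Green} asks whether
\(g(p,\lfloor\sqrt p\rfloor)\geq100\sqrt p\).  The accompanying comments
raise the same question for other sizes \(n=n(p)\), and identify two
regimes in which the answer is affirmative.  If \(n\) is a fixed proportion
of \(p\), it follows from Szemer\'edi's theorem.  If \(n\leq c\log p\) with
\(c\) small, Dirichlet's principle moves all of \(A\) into half of the
circle.  Green singles out \(n\sim10\log p\) as a case in which the answer
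is already unclear.

We answer the question in that case, and in a range that extends beyond
every power of \(\log p\).

\begin{theorem}\label{thm:main}
For every \(C\geq1\) there are \(c>0\) and \(n_0\) such that, for every
prime \(p\) and every integer \(n\) with
\[
 n_0\leq n\leq\exp\bigl(c(\log p)^{1/5}\bigr),
\]
one has
\[
 g(p,n)\geq\frac{Cp}{n}.
\]
In particular, if \(p\) is sufficiently large and \(|A|\sim10\log p\),
then some dilate of \(A\) has a gap of length at least \(100p/|A|\).
\end{theorem}

The proof uses the primality of \(p\) only to divide by moderately large
integers.  Put \(\TT=\mathbb R/\Z\).  By a \emph{character} of a finite
Abelian group \(G\) we mean a homomorphism \(G\to\TT\), and for
\(G\neq\{0\}\) we write \(q(G)\) for the smallest prime dividing \(|G|\).

\begin{theorem}\label{thm:general}
For every \(C\geq1\) there are \(K\) and \(n_0\) with the following
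property.  Let \(n\geq n_0\), and let \(G\) be a finite Abelian group with
\[
 \log q(G)\geq K(\log n)^5.
\]
Then, for every \(A\subseteq G\) with \(|A|\leq n\), there is a nonzero
character \(\chi\) such that \(\chi(A)\) misses a closed arc of length
\(2C/n\).
\end{theorem}

In terms of hitting sets, the result is a superlinear lower bound for
\(\eps\)-nets with respect to arithmetic progressions.

\begin{corollary}\label{cor:nets}
For every \(C\geq1\) there are \(c,\eps_0>0\) such that, if
\(\exp(-c(\log p)^{1/5})\leq\eps\leq\eps_0\), then every subset of
\(G_p\) meeting all progressions of length \(\lceil\eps p\rceil\) has more
than \(C/\eps\) elements.
\end{corollary}

Together with \eqref{eq:known}, Theorem~\ref{thm:main} shows that the ratio
\(n\,g(p,n)/p\) tends to infinity, and is at most \(3\log p\), whenever
\(n\to\infty\) and \(\log n=o((\log p)^{1/5})\).  We do not determine its
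rate of growth, and the method does not reach \(n=\lfloor\sqrt p\rfloor\).

Our starting point is an idea from the work of Cao and Yuan \cite{CaoYuan}
on sets with no unique sums, which builds on Bedert \cite{Bedert}.  They
observe that an argument which compares only sums of bounded length needs
dissociation only up to that length.  Each failure of such dissociation
supplies a short coordinate vector, and it is then the number of
generators, rather than \(|A|\), that has to be compared with \(\log p\).
The gap problem has the same feature.  A random arc of length \(C/n\)
contains a bounded number of points on average, so inclusion--exclusion
involves only boundedly many elements at a time.  Dirichlet's principle is
needed only for a set of generators that accounts for their relations.

The argument has three stages.  First, an increment procedure finds
\(O(\log n)\) generators.  Some elements of \(A\) acquire rational
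coordinates over them, and most pairs of the resulting denominators are
coprime.  Modulo the generators, the other elements satisfy few short
relations, apart from those carried by the edges of a sparse graph.

Second, we choose a character \(\chi_0\) that is very small on the
generators and otherwise generic.  Random multiples of \(\chi_0\) need not
behave like a Poisson process.  For example, \(\chi_0(A)\) may approximate
all the reduced fractions with denominator \(d\), for many values of \(d\),
and most multipliers merely permute these.  We therefore divide \(\chi_0\)
by a prime \(\ell\) of size a power of \(n\), which spreads such a class
over \(\ell\) times as many positions.  The size of \(\ell\) is chosen so
that almost every point of \(\chi_0(A)\) has local multiplicity either much
larger than \(\ell\), in which case it can be ignored, or much smaller, in
which case its pair correlations can be bounded.

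Third, a matching argument gives an inclusion--exclusion inequality
containing only terms whose expectations we can compute.  This step is
needed because the ordinary moments of the number of points in an arc can
be dominated by a few dilates.

The coordinates are constructed in Section~\ref{sec:frames}.
Section~\ref{sec:tools} supplies the character and two counting lemmas.
Division by \(\ell\) and the pair estimate are treated in
Section~\ref{sec:dilution}, and the sieve in Section~\ref{sec:sieve}.
Section~\ref{sec:conclusion} completes the proofs.

\section{Short coordinates and stable frames}\label{sec:frames}

Fix \(C\geq1\), and put
\begin{equation}\label{eq:constants}
 \lambda=12C,\quad j=\lceil6\lambda\rceil,\quad
 k=\lceil20000\,C^2e^{3\lambda}\rceil,\quad
 \eta=\frac1k,\quad \delta=\frac1{8k}.
\end{equation}
From now on \(n\) is large in terms of \(C\).  Implied constants and rates
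of convergence in \(o(1)\) depend only on \(C\).  Define
\begin{equation}\label{eq:parameters}
\begin{gathered}
 \eps=\frac Cn,\qquad H=n^{j+5},\qquad T=H^{2j+5},\\
 Q=T^{k\lceil\log_2n\rceil},\qquad X=4Q^4,\qquad
 W=X^{k(j+2)},\qquad Y=W^{8k+8}.
\end{gathered}
\end{equation}
The numbers \(H\) and \(T\) are fixed powers of \(n\).  Each of
\(Q,X,W,Y\) has logarithm of order \((\log n)^2\), and so exceeds every
fixed power of \(n\).

Let \(G\) satisfy the hypothesis of Theorem~\ref{thm:general}, where
\(K\geq1\) will be chosen in Lemma~\ref{lem:character}.  In particular
\(q(G)>Y\), so every positive integer up to \(Y\) is invertible on \(G\).
Fix \(A\subseteq G\) with \(|A|=n\).  For a finite list
\(S=(\gamma_1,\dots,\gamma_D)\) of elements of \(G\), write
\[
 \bx SR:=\Bigl\{\sum_{i=1}^Dv_i\gamma_i:v_i\in\Z,\ |v_i|\leq R\Bigr\}.
\]
We use the same notation for finite sets.

\begin{definition}\label{def:frame}
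A \emph{frame} consists of a list \(S\), an integer \(R\geq1\), a set
\(A_0\subseteq A\), positive integers \(q_a\leq X^k\) for \(a\in A_0\),
and sets \(B(a)\) with \(a\in B(a)\subseteq A\) for \(a\in A\), such that:
\begin{enumerate}
\item[(F1)] \(q_aa\in\bx SR\) for every \(a\in A_0\);
\item[(F2)] if \(b\in B(a)\), then \(ua+u'b\in\bx SR\) for some integers
      with \(0<|u|,|u'|\leq Q\);
\item[(F3)] for every \(a\in A_0\), at most \(\eta n\) elements
      \(b\in A_0\) satisfy \(\gcd(q_a,q_b)>1\).
\end{enumerate}
The elements of \(A_0\) are \emph{anchored}, and those of
\(A\setminus A_0\) are \emph{loose}.  We put \(\cP:=\bx S{YR}\).
\end{definition}

The next definition records two ways in which new generators can improve a
frame.

\begin{definition}\label{def:stable}
Given a frame and \(V\subseteq A\), let \(E_1(V)\) be the set of loose
\(b\) for which there are \(c\in A\) and integers \(0<|u|,|u'|\leq T\)
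with
\[
 ub+u'c\in\bx VT+\cP,\qquad
 B(b)\cap B(c)=\varnothing,\qquad |B(c)|\geq|B(b)|.
\]
Let \(E_2(V)\) be the set of loose \(b\) for which there are
\(c\in A_0\cup\{0\}\) and integers \(0<|u|\leq X\), \(|u'|\leq X\) with
\[
 ub+u'c\in\bx VX+\cP.
\]
The frame is \emph{stable} if \(|E_1(V)|\leq\eta n\) and
\(|E_2(V)|\leq\eta n\) whenever \(|V|\leq j\).
\end{definition}

\begin{proposition}[Coordinate increment]\label{prop:frame}
There is a stable frame with
\[
 |S|\ll\log n,\qquad \log R\ll(\log n)^4.
\]
\end{proposition}

\begin{proof}
Begin with \(S\) and \(A_0\) empty, \(R=1\), and \(B(a)=\{a\}\).  While the
frame is not stable, we apply one of the two updates below.  After \(h_1\)
merging updates and \(h_2\) anchoring updates, (F2) will hold with
\(T^{h_1}\) in place of \(Q\), and every \(q_a\) will be at most
\(X^{h_2}\).

\smallskip
\noindent\emph{Step 1: merging.}\par
Suppose that \(|V|\leq j\) and \(|E_1(V)|>\eta n\).  Append \(V\) to
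\(S\) and replace \(R\) by \(Y^2R\).  Simultaneously for all
\(b\in E_1(V)\), choose witnesses \(c,u,u'\) and replace \(B(b)\) by the
union of the old sets \(B(b)\) and \(B(c)\).  Each of these sets at least
doubles.  Since \(\sum_a\log_2|B(a)|\leq n\log_2n\), there can be at most
\(k\log_2n\) merging updates, and \(T^{h_1}\leq Q\) throughout.

To check (F2), take \(f\) in the old set \(B(c)\), with
\(vc+v'f\in\bx SR\).  In terms of the old frame,
\[
 uv\,b-u'v'f=v(ub+u'c)-u'(vc+v'f)
 \in\bx V{QT}+\bx S{(QY+T)R}.
\]
This lies in the new set \(\bx SR\), and the bound on the two nonzero
coefficients has grown by a factor of \(T\).

\smallskip
\noindent\emph{Step 2: anchoring.}\par
Suppose that \(|V|\leq j\) and \(|E_2(V)|>\eta n\).  Again append \(V\) to
\(S\) and replace \(R\) by \(Y^2R\).  For \(b\in E_2(V)\), choose witnesses
\(c,u,u'\), add \(b\) to \(A_0\), and put \(q_b=|u|q_c\), reading \(q_c\)
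as \(1\) if \(c=0\).  There can be at most \(k\) anchoring updates, so all
denominators remain at most \(X^k\).  In terms of the old frame,
\[
 q_bb\in\bx V{X^{k+1}}+\bx S{(X^kY+X)R},
\]
which gives (F1).

\smallskip
\noindent\emph{Step 3: removing popular primes.}\par
After each anchoring update we restore (F3).  Put
\(\theta=\eta/\log_2(X^k)\).  For every prime, take its largest power that
divides \(q_a\) for more than \(\theta n\) elements \(a\in A_0\), or take
\(1\) if there is none.  Let \(P\) be the product of these prime powers.
Then \(P^{\theta n}\leq\prod_aq_a\leq X^{kn}\), so
\[
 \log P\ll(\log n)^4.
\]
All prime factors of \(P\) are at most \(X^k\), and hence \(P\) is
invertible on \(G\).  Replace \(S\) by \(P^{-1}S\), replace \(R\) by
\(PR\), and replace \(q_a\) by \(q_a/g_a\), where \(g_a=\gcd(q_a,P)\).
The set \(\bx SR\) does not decrease, so (F2) persists.  If
\(q_aa=\sum_iv_i\gamma_i\), then
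\[
 \frac{q_a}{g_a}\,a=\sum_i\frac{Pv_i}{g_a}\,(P^{-1}\gamma_i),
\]
so (F1) persists.  Every prime now divides at most \(\theta n\) of the
denominators, and each denominator has at most \(\log_2(X^k)\) prime
factors.  This proves (F3).

\smallskip
The procedure stops after \(O(\log n)\) updates.  Each adds at most \(j\)
generators and increases \(\log R\) by \(O((\log n)^2)\), apart from the
at most \(k\) applications of Step~3.  The stated bounds follow.
\end{proof}

Fix such a frame for the rest of the proof.  A \emph{relation} on
\(U\subseteq A\) is a family of integers \((u_a)_{a\in U}\) with
\(|u_a|\leq T\) and \(\sum_au_aa\in\cP\).  It \emph{involves} \(a\) if
\(u_a\neq0\).  The set \(U\) is \emph{free} if no relation on it involves a
loose element.  Subsets of free sets are free.  A set \(J\) is
\emph{exceptional} if
\[
 b\in E_1(J\setminus\{b\})\cup E_2(J\setminus\{b\})
 \qquad\text{for some }b\in J.
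\]
Finally, distinct \(a,b\in A\) are \emph{adjacent}, written \(a\sim b\),
if both are anchored and \(\gcd(q_a,q_b)>1\), or if both are loose and
\(B(a)\cap B(b)\neq\varnothing\).

\begin{lemma}[One-point extensions]\label{lem:extension}
Every element of \(A\) is adjacent to at most \(\eta n\) others.  Moreover,
every nonexceptional set \(J\) has the following properties.
\begin{enumerate}
\item[(i)] The set \(J\) is free, and so is \(J\cup\{v\}\) for every
      anchored \(v\).
\item[(ii)] Suppose that \(J\cup\{v\}\) consists of loose elements and is
      not free, that \(v\notin E_2(\varnothing)\), and that
      \(|B(v)|\geq|B(b)|\) for all \(b\in J\).  Then \(v\) is adjacent to
      exactly one \(b\in J\), and no relation on \(J\cup\{v\}\) involves
      an element of \(J\setminus\{b\}\).
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(b\sim v\) be loose.  Eliminating a common element of \(B(b)\) and
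\(B(v)\) by means of (F2) gives
\begin{equation}\label{eq:adjacent}
 ub+u'v\in\bx S{2QR},\qquad 0<|u|,|u'|\leq Q^2.
\end{equation}
Hence \(b\in E_2(\{v\})\).  The degree bound follows from stability and
(F3).

A relation on \(J\cup\{v\}\), with \(v\) anchored, that involves a loose
\(b\in J\) places \(b\) in \(E_2(J\setminus\{b\})\).  The same is true of a
relation on \(J\).  This proves (i).

For (ii), there is a nonzero relation on \(J\cup\{v\}\), and it involves
some element of \(J\) because \(v\notin E_2(\varnothing)\).  Consider any
relation involving some \(b\in J\).  It also involves \(v\), since \(J\) is
free.  As \(b\notin E_1(J\setminus\{b\})\) and \(|B(v)|\geq|B(b)|\), we
must have \(b\sim v\).  It remains to exclude a second neighbour
\(b'\in J\) of \(v\).  Eliminating \(v\) from two instances of
\eqref{eq:adjacent} would give \(ub+u'b'\in\bx S{4Q^3R}\) with
\(0<|u|,|u'|\leq Q^4\).  Then \(b\in E_2(J\setminus\{b\})\), a
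contradiction.
\end{proof}

\section{A generic character and two counting lemmas}\label{sec:tools}

For \(x\in\TT\), write \(\|x\|\) for its distance from zero and
\(e(x)=e^{2\pi ix}\).  Put
\[
 \xi:=Y^{-1/4}=W^{-2k-2}.
\]
If \(f\in G\) has order \(r>1\) and \(\chi\) is a character, then
\(\chi(f)=z/r\) for a unique integer \(z\) with \(|z|<r/2\), since \(r\) is
odd.  We call \(z\) the \emph{numerator} of \(\chi\) at \(f\).

\begin{lemma}[Generic character]\label{lem:character}
If \(K\) is sufficiently large, there is a character \(\chi_0\) with the
following properties.
\begin{enumerate}
\item[(a)] \(\|q_a\chi_0(a)\|\leq\xi\) for every anchored \(a\).
\item[(b)] Let \(f=\sum_{a\in U}u_aa\), where \(U\subseteq A\),
      \(|U|\leq j+1\), and \(|u_a|\leq H\).  If \(hf\notin\cP\) for all
      \(1\leq h\leq T/H\), then \(\|\chi_0(f)\|>H/(2T)\).
\item[(c)] For distinct \(a,b\in A\) and \(1\leq q\leq n\), the numerator
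      of \(\chi_0\) at \(q(a-b)\) is nonzero and has at most
      \((\log n)^6\) prime divisors not exceeding \(n\).
\end{enumerate}
\end{lemma}

\begin{proof}
Write \(S=(\gamma_1,\dots,\gamma_D)\) and \(N=YR\).  By
Proposition~\ref{prop:frame}, \(N^D\leq\exp(O((\log n)^5))\).  Choose \(K\)
so that \(N^D\leq q(G)^{1/2}\).  For \(x\in G\), let \(F(x)\) be the number
of \(v\in\{0,\dots,N-1\}^D\) with \(\sum_iv_i\gamma_i=x\).  Choose a random
character \(\chi\) with probability
\[
 \mu(\chi)=\frac{\bigl|\sum_xF(x)e(\chi(x))\bigr|^2}{|G|\,\|F\|_2^2}.
\]
Orthogonality shows that \(\mu\) is a probability measure and that
\begin{equation}\label{eq:fourier}
 \EE\,e(\chi(f))=\frac{\sum_xF(x)F(x+f)}{\|F\|_2^2}.
\end{equation}
This vanishes for \(f\notin\cP\).  Since \(F\) is supported on at most
\(N^D\) points, Cauchy--Schwarz gives
\begin{equation}\label{eq:density}
 \mu(\chi)\leq N^D/|G|.
\end{equation}
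We show that each property fails with probability \(o(1)\).

For (a), fix \(i\) and \(1\leq v\leq R\), and let \(F'\) be defined like
\(F\) with the additional restriction \(v_i<v\).  Then
\[
 F-F(\cdot-v\gamma_i)=F'-F'(\cdot-N\gamma_i),
 \qquad
 F\geq\sum_{h=0}^{Y-1}F'(\cdot-hv\gamma_i).
\]
As \(F'\geq0\), the second relation gives \(\|F\|_2^2\geq Y\|F'\|_2^2\).
Hence translation by \(\pm v\gamma_i\) changes \(F\) by at most
\(2Y^{-1/2}\|F\|_2\) in norm.  By the triangle inequality and
\eqref{eq:fourier},
\[
 16\,\EE\|\chi(f)\|^2\leq\EE|1-e(\chi(f))|^2\leq\frac{4D^2}Y
 \qquad(f\in\bx SR).
\]
By (F1) and Markov's inequality, (a) fails with probability at most
\(nD^2Y^{-1/2}\).

For (b), the Fej\'er kernel of order \(T/H\) is nonnegative and is at least
\(T/(3H)\) on \(\|x\|\leq H/(2T)\).  For \(f\) as in the statement, its
value at \(\chi(f)\) has expectation \(1\).  Thus the conclusion fails for
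a given \(f\) with probability at most \(3H/T=3H^{-2j-4}\).  There are at
most \((n(2H+1))^{j+1}\leq H^{2j+2}\) choices of \(f\).

For (c), first let \(\chi\) be uniform.  The element \(q(a-b)\) has order
\(r\geq q(G)\), and its numerator is uniform among the integers in
\((-r/2,r/2)\).  It vanishes with probability \(1/r\), and it is a nonzero
multiple of a given \(d\) with probability at most \(1/d\).  With
\(h=\lceil(\log n)^6\rceil\), the probability that it is nonzero and
divisible by \(h\) distinct primes up to \(n\) is therefore at most
\((\log n)^h/h!\leq e^{-h}\).  By \eqref{eq:density}, (c) fails under
\(\mu\) with probability at most \(n^3N^D(e^{-h}+1/q(G))=o(1)\).
\end{proof}

The next statement is a standard consequence of Pick's formula.

\begin{lemma}[Small multiples]\label{lem:multiples}
Let \(z\in\TT\), let \(0<\alpha<1/2\), and let \(N\geq1/\alpha\).  Either
at most \(5\alpha N\) integers \(m\in[1,N]\) satisfy \(\|mz\|\leq\alpha\),
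or all such integers are multiples of a positive integer \(q\leq1/\alpha\)
with \(\|qz\|\leq1/N\).
\end{lemma}

\begin{proof}
Lift \(z\) to \(\mathbb R\), and suppose that there are \(h>5\alpha N\)
such integers.  The parallelogram \(|m|\leq N\), \(|mz-m'|\leq\alpha\) has
area \(4\alpha N\) and contains \(2h+1\) lattice points.  If they were not
collinear, Pick's formula for their convex hull would give
\(2h+1\leq8\alpha N+2\), which is false.  So they are the multiples
\(i(q,q')\), \(|i|\leq h\), of one lattice point with \(q\geq1\).  Then
\(q\leq N/h\) and \(|qz-q'|\leq\alpha/h\).
\end{proof}

We also need an approximate version, with multiplicities, of an estimate of
Alon and Peres \cite{AlonPeres} for rational differences.

\begin{lemma}[Nearly rational differences]\label{lem:rational}
Fix an integer \(r\geq1\), and let \(M\geq n^{2r+1}\).  Let \((x_a)\) be a
family of at most \(n\) points of \(\TT\), at most \(\nu\) of which lie in
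any closed arc of length \(2/M\).  Let \(q(a,b)\) be the least integer
\(q\in[1,n]\) with \(\|q(x_a-x_b)\|\leq1/M\), and put \(q(a,b)=\infty\) if
there is none.  Then, as \(n\to\infty\),
\[
 \sum_{a\neq b}\frac1{q(a,b)}\leq\nu\,n^{1+1/r+o(1)}.
\]
\end{lemma}

\begin{proof}
For \(1\leq L\leq n\), join \(a\neq b\) when \(q(a,b)\leq L\).  Suppose
that this graph has more than \(dn\) edges.  It then has a subgraph of
minimum degree greater than \(d\), so some vertex is the start of at least
\(d^r\) walks of length \(r\).

Label each step \(a\to b\) by a fraction \(h/q\), with \(0\leq h<q\leq L\),
lying within \(1/M\) of \(x_b-x_a\).  At most \(\nu^r\) of our walks have a
given sequence of labels.  The sum of the labels has denominator at most
\(n^r\) and lies within \(r/M\) of the total displacement.  Since
\(2r/M<n^{-2r}\), the last vertex determines this sum in \(\TT\).  Thus the
sum takes at most \(n\) values.

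For given denominators \(q_1,\dots,q_r\), each value has at most
\(q_1\cdots q_r/\operatorname{lcm}(q_1,\dots,q_r)\) representations.
Writing \(\tau\) for the divisor function and grouping by the least common
multiple, we obtain
\[
 d^r\leq\nu^rnL^r\sum_{N\leq n^r}\frac{\tau(N)^r}N
 \leq\nu^rL^rn^{1+o(1)}.
\]
The graph therefore has at most \(\nu Ln^{1+1/r+o(1)}\) edges.  Summing
over dyadic ranges of \(q(a,b)\) completes the proof.
\end{proof}

\section{Division by a prime and the pair estimate}\label{sec:dilution}

Fix \(\chi_0\) as in Lemma~\ref{lem:character}, and put \(x_a=\chi_0(a)\).
For anchored \(a\), property (a) shows that \(x_a\) lies within \(\xi\) of
a reduced fraction whose denominator \(d_a\) divides \(q_a\).

We first choose a scale.  For \(0\leq i\leq k\), call \(a\in A\)
\emph{\(i\)-thin} if
\[
 \bigl|\{b\in A:\|x_a-x_b\|\leq W^{-2i}\}\bigr|\leq n^{4i\delta}.
\]
An \(i\)-thin element is \((i+1)\)-thin.  We may therefore fix \(i<k\) such
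that at most \(\eta n\) elements are \((i+1)\)-thin but not \(i\)-thin.
Set
\[
 \nu=n^{4i\delta},\qquad M=W^{2i+1},\qquad
 A'=\{a\in A:a\text{ is \(i\)-thin}\}\setminus E_2(\varnothing).
\]
Then
\begin{equation}\label{eq:scales}
 \nu n^{4\delta}\leq n^{1/2},\qquad M\geq W,\qquad M\xi\leq W^{-3}.
\end{equation}
Since \(2/M\leq W^{-2i}\), a closed arc of length \(2/M\) contains \(x_a\)
for at most \(\nu\) elements \(a\in A'\).

Let \(\ell\) be a prime with
\begin{equation}\label{eq:ell}
 \nu n^{3\delta}\leq\ell\leq2\nu n^{3\delta},
\end{equation}
to be chosen below.  Put \(y_a=\chi_0(\ell^{-1}a)\), so that
\(\ell y_a=x_a\).  Choose
\[
 m_1\in\{1,\dots,\ell-1\},\qquad m_2\in\{0,\dots,M-1\},\qquad s\in\TT
\]
independently and uniformly, and write \(m=m_1+\ell m_2\) and
\(\sigma=(m_1,s)\).  Thus \(m\) is uniform among the integers in
\([1,\ell M]\) not divisible by \(\ell\).  We study the random points
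\begin{equation}\label{eq:points}
 my_a+s=(m_1y_a+s)+m_2x_a\qquad(a\in A).
\end{equation}

\begin{lemma}[Discarded elements]\label{lem:discarded}
For every \(\ell\) satisfying \eqref{eq:ell},
\[
 \PP\bigl(\|my_a+s\|\leq\eps\text{ for some }a\in A\setminus A'\bigr)
 \leq4C\eta+o(1).
\]
\end{lemma}

\begin{proof}
At most \(2\eta n\) elements of \(A\setminus A'\) are \((i+1)\)-thin, and
each contributes at most \(2\eps\).  Among the elements that are not
\((i+1)\)-thin, choose a maximal family whose points \(x_b\) are more than
\(2W^{-2i-2}\) apart.  The closed arcs of radius \(W^{-2i-2}\) about these
points are disjoint, so the family has at most \(n^{1-4\delta}/\nu\)
members.

If \(a\) is not \((i+1)\)-thin, then \(\|x_a-x_b\|\leq2W^{-2i-2}\) for some
member \(b\).  Hence \(y_a-y_b\) is within \(2W^{-2i-2}/\ell\) of a
multiple of \(1/\ell\), and \(my_a-my_b\) is within \(2/W\leq\eps\) of such
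a multiple.  For each fixed \(m\), all these elements together exclude a
set of \(s\) of measure at most
\(4\eps\ell n^{1-4\delta}/\nu\ll n^{-\delta}\).
\end{proof}

Let \(\psi:\TT\to[0,1]\) equal \(1\) for \(\|x\|\leq\eps\), vanish for
\(\|x\|\geq2\eps\), and be linear in between.  Its integral is \(3\eps\)
and its Lipschitz constant is at most \(n\).  For \(U\subseteq A'\), define
\[
 \pi_U=\pi_U(\sigma):=\EE_{m_2}\prod_{a\in U}\psi(my_a+s).
\]
We abbreviate \(\pi_{\{a\}}\) and \(\pi_{\{a,b\}}\) to \(\pi_a\) and
\(\pi_{ab}\).

\begin{lemma}[Factorization]\label{lem:factor}
Let \(U\subseteq A'\), with \(|U|\leq j+1\), be the disjoint union of
\(U'\) and \(U''\).  The following hold uniformly in \(\sigma\) and
\(\ell\).
\begin{enumerate}
\item[(i)] If no relation on \(U\) involves an element of \(U'\), then
\[
 \pi_U=(3\eps)^{|U'|}\pi_{U''}+O(n^{-j-3}).
\]
In particular, \(\pi_a=3\eps+O(n^{-j-3})\leq4\eps\) for every loose
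\(a\in A'\).
\item[(ii)] If \(U\) consists of anchored elements and no element of
\(U'\) is adjacent to an element of \(U''\), then
\[
 \pi_U=\pi_{U'}\pi_{U''}+O(n^{-j-3}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), replace \(\psi\) by its Fej\'er mean of order \(H\).  This takes
values in \([0,1]\), has integral \(3\eps\), and differs from \(\psi\) by
\(O(n\log H/H)=O(n^{-j-3})\).  Expand the product into at most
\((2H+1)^{j+1}\) exponentials, indexed by \((u_a)_{a\in U}\), with
coefficients of modulus at most one.  The terms for which \(u\) vanishes on
\(U'\) give the main term.  For any other term, none of the vectors \(hu\),
\(1\leq h\leq T/H\), is a relation.  Lemma~\ref{lem:character}(b) then
gives \(\|\sum_au_ax_a\|>H/(2T)\).  By \eqref{eq:points}, the average of
this term over \(m_2\) has modulus at most \(T/M\), which is smaller than
every fixed power of \(n\).  The last assertion follows because \(A'\) is
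disjoint from \(E_2(\varnothing)\).

For (ii), replace each \(x_a\) on the right of \eqref{eq:points} by the
nearby fraction with denominator \(d_a\), at a cost of \(O(nM\xi)\).  The
products over \(U'\) and \(U''\) become periodic functions of \(m_2\), with
coprime periods whose product is at most \(X^{k(j+1)}\).  By the Chinese
remainder theorem, their joint average factors with error
\(O(X^{k(j+1)}/M)=O(X^{-k})\).
\end{proof}

It remains to control adjacent elements.  With all sums taken over \(A'\),
and pairs ordered, put
\[
 \Delta=\Delta(\sigma):=\sum_{a\sim b}(\pi_{ab}+\pi_a\pi_b)+\sum_a\pi_a^2.
\]

\begin{proposition}[Pair estimate]\label{prop:pairs}
There is a prime \(\ell\) satisfying \eqref{eq:ell} for which
\[
 \EE_\sigma\Delta\leq228\,C^2\eta+o(1).
\]
\end{proposition}

\begin{proof}
We will use the inequality
\begin{equation}\label{eq:shift}
 \EE_s\,\psi(x+s)\psi(x'+s)\leq3\eps\,\mathbf 1_{\|x-x'\|\leq4\eps}.
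\end{equation}

\smallskip
\noindent\emph{Step 1: bad primes.}\par
For distinct \(a,b\in A'\), define \(q(a,b)\) as in
Lemma~\ref{lem:rational}.  Call \(\ell\) \emph{bad} for \((a,b)\) if
\(q_0=q(a,b)\) is finite and \(\ell\) divides the numerator \(z\) of
\(\chi_0\) at \(q_0(a-b)\).  By Lemma~\ref{lem:character}(c), at most
\((\log n)^6\) primes in the range \eqref{eq:ell} are bad for a given pair.
We claim that, if
\begin{equation}\label{eq:bad}
 1\leq q\leq n,\qquad \ell\nmid q,\qquad
 \|q(y_a-y_b)\|\leq\frac1{\ell M},
\end{equation}
then \(q(a,b)\leq q\) and \(\ell\) is bad for \((a,b)\).

Multiplication by \(\ell\) gives the first assertion.  For the second, let
\(r\) be the order of \(a-b\), which is also the order of \(q_0(a-b)\) and
of \(q\ell^{-1}(a-b)\).  Let \(z'\) be the numerator of \(\chi_0\) at the
last of these elements.  The real numbers \(qz/r\) and \(q_0\ell z'/r\)
both represent \(qq_0(x_a-x_b)\in\TT\), and both have absolute value at
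most \(n/M<1/2\).  They are therefore equal, and \(\ell\mid z\).

\smallskip
\noindent\emph{Step 2: joint occurrences.}\par
Apply Lemma~\ref{lem:multiples} to \(y_a-y_b\), with \(\alpha=4\eps\) and
\(N=\ell M\).  The variable \(m\) is uniform on at least \(N/2\) integers.
In the first alternative of the lemma,
\(\PP(\|m(y_a-y_b)\|\leq4\eps)\leq40\eps\).  In the second, this
probability is zero if \(\ell\mid q\); otherwise it is at most \(2/q\), and
\eqref{eq:bad} holds.  By \eqref{eq:shift},
\begin{equation}\label{eq:joint}
 \EE_\sigma\pi_{ab}\leq120\eps^2+
 \frac{6\eps}{q(a,b)}\,\mathbf 1_{\ell\text{ is bad for }(a,b)}.
\end{equation}

\smallskip
\noindent\emph{Step 3: products of marginals.}\par
For loose \(a,b\) we have \(\pi_a\pi_b\leq16\eps^2\).  Let \(a,b\) be
anchored, possibly equal, and put
\(d=d_{ab}:=\operatorname{lcm}(d_a,d_b)\).  We claim that
\begin{equation}\label{eq:marginal}
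 \EE_\sigma\pi_a\pi_b\leq108\eps^2+\frac{3\eps}{d_{ab}},
\end{equation}
and that the last term is needed only when \(d\leq n\) and one of the
following holds: \(a=b\), or \(\ell\mid d\), or \(\ell\) is bad for
\((a,b)\).

Let \(m_2'\) be an independent copy of \(m_2\).  By \eqref{eq:shift},
\[
 \EE_\sigma\pi_a\pi_b\leq3\eps\,
 \PP\bigl(\|m_1(y_a-y_b)+m_2x_a-m_2'x_b\|\leq4\eps\bigr).
\]
The point \(m_2x_a-m_2'x_b\) is within \(2M\xi\leq\eps\) of a random
multiple of \(1/d\), whose distribution is within \(2X^k/M\leq\eps\) of
uniform in total variation.  For \(\beta\in\TT\), the proportion of the
points \(\beta+h/d\) having norm at most \(5\eps\) is at most
\(10\eps+1/d\), and is zero unless \(\|d\beta\|\leq5\eps d\).  Hence the
last probability is at most
\begin{equation}\label{eq:coset}
 11\eps+\frac1d\,\PP\bigl(\|m_1d(y_a-y_b)\|\leq5\eps d\bigr).
\end{equation}
This proves \eqref{eq:marginal}, and its last term can be dropped if
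\(d>n\), since then \(1/d\leq\eps\).

Suppose that \(d\leq n\), that \(a\neq b\), that \(\ell\nmid d\), and that
\(\ell\) is not bad.  Since \(\|d(x_a-x_b)\|\leq2d\xi\), the point
\(d(y_a-y_b)\) is within \(2d\xi/\ell\leq1/(\ell M)\) of some fraction
\(h/\ell\).  Step~1 shows that \(\ell\nmid h\).  Thus \(m_1h\) is uniform
on the nonzero residues modulo \(\ell\), and the probability in
\eqref{eq:coset} is at most
\[
 \PP\bigl(\|m_1h/\ell\|\leq6\eps d\bigr)
 \leq\frac{12\eps d\ell}{\ell-1}\leq24\eps d.
\]
Then \eqref{eq:coset} is at most \(35\eps\), which proves the claim.

\smallskip
\noindent\emph{Step 4: averaging over the prime.}\par
Lemma~\ref{lem:rational}, with \(r=1/\delta\), gives
\begin{equation}\label{eq:sum-q}
 \sum_{a\neq b}\frac1{q(a,b)}\leq\nu n^{1+\delta+o(1)}.
\end{equation}
Let \(n_d\) be the number of anchored \(a\in A'\) with \(d_a=d\).  At most
\(\nu\) of the points \(x_a\) are within \(\xi\) of a given fraction, so
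\(n_d\leq\nu d\).  Using \(\gcd(d,d')\leq\sum_{h\mid d,\,h\mid d'}h\) and
Cauchy--Schwarz, we find
\begin{align}
 \sum_{a,b:\ d_{ab}\leq n}\frac1{d_{ab}}
 &\leq\sum_{h\leq n}h\Bigl(\sum_{d\leq n,\ h\mid d}\frac{n_d}d\Bigr)^2
 \leq(1+\log n)\sum_{h\leq n}\ \sum_{d\leq n,\ h\mid d}\frac{n_d^2}d
 \notag\\
 &\leq\nu(1+\log n)\sum_{d\leq n}n_d\tau(d)\leq\nu n^{1+o(1)}.
 \label{eq:sum-d}
\end{align}
Splitting at \(d_a=n^{1/4}\) and using \(\nu\leq n^{1/2}\) also gives
\(\sum_a1/d_a\leq2n^{3/4}\).  Hence \(\EE_\sigma\sum_a\pi_a^2=o(1)\) for
every \(\ell\).

Now choose \(\ell\) uniformly among the primes satisfying \eqref{eq:ell}.
There are at least \(\nu n^{3\delta-o(1)}\) of them.  For each pair
\(a\neq b\), only \(O((\log n)^6)\) of these primes require the last term
of \eqref{eq:joint} or \eqref{eq:marginal}.  By \eqref{eq:sum-q} and
\eqref{eq:sum-d}, the sum of all these last terms has average at most
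\(n^{-2\delta+o(1)}\).  Fix \(\ell\) for which it is \(o(1)\).  By
Lemma~\ref{lem:extension} there are at most \(\eta n^2\) ordered adjacent
pairs, so the remaining terms contribute at most
\(228\eps^2\eta n^2=228C^2\eta\).
\end{proof}

\section{A truncated sieve}\label{sec:sieve}

Fix the prime \(\ell\) from Proposition~\ref{prop:pairs}.  A \emph{face} is
a free set \(J\subseteq A'\), with \(|J|\leq j\), that contains no two
adjacent anchored elements.  Every subset of a face is a face.  A face is
\emph{terminal} if it is exceptional or has exactly \(j\) elements.

A \emph{linked pair} \((J,v)\) consists of a face \(J\) and an element
\(v\in A'\setminus J\) adjacent to exactly one \(b\in J\), such that one of
the following holds:
\begin{enumerate}
\item[(L1)] \(v\) is anchored and \(J\cup\{v\}\) is free;
\item[(L2)] \(J\cup\{v\}\) consists of loose elements, and no relation on
      it involves an element of \(J\setminus\{b\}\).
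\end{enumerate}
Write \(\Pi(J)=\prod_{a\in J}\pi_a\).  For faces and linked pairs,
respectively, Lemma~\ref{lem:factor} gives
\begin{equation}\label{eq:product}
 \pi_J=\Pi(J)+O(n^{-j-3}),\qquad
 \pi_{J\cup\{v\}}=\pi_{bv}\,\Pi(J\setminus\{b\})+O(n^{-j-3}).
\end{equation}
Indeed, for a face or in case (L1), part (i) of that lemma removes the
loose elements, after which part (ii) applies repeatedly.  In case (L2),
use part (i) with \(U'=J\setminus\{b\}\).

For \(Z\subseteq A'\), let \(N_{\rm t}(Z)\) be the number of terminal faces
contained in \(Z\), and let \(N_{\rm l}(Z)\) be the number of linked pairs
with \(J\cup\{v\}\subseteq Z\).

\begin{lemma}[Sieve inequality]\label{lem:sieve}
For every \(Z\subseteq A'\),
\[
 \mathbf 1_{Z=\varnothing}\geq
 \sum_{\text{faces }J\subseteq Z}(-1)^{|J|}-N_{\rm t}(Z)-N_{\rm l}(Z).
\]
\end{lemma}

\begin{proof}
This is clear for \(Z=\varnothing\).  Otherwise we match some of the faces
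contained in \(Z\) into disjoint pairs of the form \(\{J,J\cup\{v\}\}\),
whose signs cancel.  It suffices to arrange that every unmatched
nonterminal face \(J\) belongs to a linked pair \((J,v)\) with \(v\in Z\).

Suppose first that all elements of \(Z\) are loose.  Choose \(v\in Z\) with
\(|B(v)|\) maximal, and match a face \(J\not\ni v\) with \(J\cup\{v\}\)
whenever the latter is a face.  All faces containing \(v\) are matched.  If
\(J\) is unmatched and nonterminal, then \(J\cup\{v\}\) is not free.
Lemma~\ref{lem:extension}(ii) shows that \((J,v)\) is linked.

Now suppose that \(Z\) contains an anchored element.  Consider disjoint
sets \(I,U\subseteq Z\) such that \(I\) consists of anchored elements and
no element of \(U\) is adjacent to an element of \(I\).  Let \(\cF(I,U)\)
be the family of faces \(J\) with \(I\subseteq J\subseteq I\cup U\).  We
process these families recursively, starting with \(\cF(\varnothing,Z)\).

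If \(U\) contains an anchored element, choose one, say \(v\), and list its
neighbours in \(U\) as \(b_1,\dots,b_r\).  Among the members of
\(\cF(I,U)\) containing none of these neighbours, match \(J\not\ni v\) with
\(J\cup\{v\}\) whenever the latter is a face.  Here \(v\) has no neighbour
in \(J\).  By Lemma~\ref{lem:extension}(i), only terminal faces are left
unmatched.  Classifying the other members of \(\cF(I,U)\) by the first
\(b_h\) they contain partitions them into the families
\[
 \cF(I\cup\{b_h\},U_h),\qquad
 U_h=\{a\in U\setminus\{b_1,\dots,b_h\}:a\not\sim b_h\}.
\]
Each of these is processed in the same way.  Since \(v\notin U_h\), the
recursion terminates.

It ends at families \(\cF(I\cup\{b_h\},U_h)\) for which \(U_h\) has no
anchored element.  Let \(v\) be the element chosen when such a family was
created.  For every face \(J\) in the family, we have \(v\notin J\), and
\(b_h\) is the only neighbour of \(v\) in \(J\).  If \(J\) is nonterminal,
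then \(J\cup\{v\}\) is free by Lemma~\ref{lem:extension}(i), so \((J,v)\)
is linked.
\end{proof}

\begin{proposition}[An empty arc]\label{prop:empty}
One has
\[
 \PP\bigl(\|my_a+s\|>\eps\text{ for all }a\in A'\bigr)
 \geq\tfrac14e^{-2\lambda}.
\]
\end{proposition}

\begin{proof}
Given \(m\) and \(s\), form \(Z\subseteq A'\) by including each \(a\)
independently with probability \(\psi(my_a+s)\).  Every \(a\in A'\) with
\(\|my_a+s\|\leq\eps\) is included, so it is enough to bound
\(\PP(Z=\varnothing)\) from below.  By construction,
\(\PP(U\subseteq Z\mid\sigma)=\pi_U\).

We have \(\EE_\sigma\sum_a\pi_a\leq3C=\lambda/4\).  By Markov's inequality
and Proposition~\ref{prop:pairs}, with probability at least \(1/2\) the
variable \(\sigma\) satisfies
\begin{equation}\label{eq:good-sigma}
 \sum_{a\in A'}\pi_a\leq\lambda,\qquad \Delta\leq1000C^2\eta.
\end{equation}
Fix such a \(\sigma\).  Since \(\pi_a^2\leq\Delta\leq1/4\),
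\begin{equation}\label{eq:main-term}
 \sum_{J\subseteq A'}(-1)^{|J|}\Pi(J)=\prod_{a\in A'}(1-\pi_a)
 \geq e^{-2\lambda}.
\end{equation}

We bound the total weight \(\Pi\) of three classes of subsets of \(A'\),
using \(\sum_J\Pi(J)\leq e^\lambda\).  The sets with at least \(j\)
elements have weight at most
\[
 \beta_1:=\sum_{h\geq j}\frac{\lambda^h}{h!}\leq e^{e\lambda-j}
 \leq\tfrac18e^{-2\lambda}.
\]
An exceptional set with at most \(j\) elements is of the form
\(V\cup\{b\}\), with \(b\in(E_1(V)\cup E_2(V))\setminus V\).  Here \(b\) is
loose, so \(\pi_b\leq4\eps\).  By stability, these sets have weight at most
\[
 \beta_2:=2\eta n\cdot4\eps\cdot e^\lambda=8C\eta e^\lambda.
\]
The sets containing two adjacent elements have weight at most
\(\beta_3:=\Delta e^\lambda\).

By Lemma~\ref{lem:extension}(i), every set that is not a face lies in one
of these classes.  There are \(O(n^{j+1})\) faces and linked pairs, so the
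errors in \eqref{eq:product} sum to \(o(1)\).  From \eqref{eq:main-term} we
therefore obtain
\[
 \sum_{\text{faces }J}(-1)^{|J|}\pi_J
 \geq e^{-2\lambda}-\beta_1-\beta_2-\beta_3-o(1).
\]
Similarly, since a linked pair is determined by \(b\), \(v\), and
\(J\setminus\{b\}\),
\[
 \EE(N_{\rm t}(Z)\mid\sigma)\leq\beta_1+\beta_2+o(1),\qquad
 \EE(N_{\rm l}(Z)\mid\sigma)\leq\beta_3+o(1).
\]
Lemma~\ref{lem:sieve}, \eqref{eq:good-sigma}, and \eqref{eq:constants} now
give
\[
 \PP(Z=\varnothing\mid\sigma)
 \geq\tfrac34e^{-2\lambda}-2016\,C^2\eta e^\lambda-o(1)
 \geq\tfrac12e^{-2\lambda}.
\]
Averaging over \(\sigma\) proves the proposition.
\end{proof}

\section{Proofs of the main theorems}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Enlarge \(A\) so that \(|A|=n\).  By Proposition~\ref{prop:empty} and
Lemma~\ref{lem:discarded}, the probability that \(\|my_a+s\|>\eps\) for
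every \(a\in A\) is at least
\[
 \tfrac14e^{-2\lambda}-4C\eta-o(1)>0.
\]
Choose such \(m\) and \(s\), and define \(\chi(x)=\chi_0(m\ell^{-1}x)\).
Then \(\chi(A)\) misses the closed arc of length \(2\eps=2C/n\) centred at
\(-s\).  The character \(\chi_0\) is nonzero by
Lemma~\ref{lem:character}(c), and \(m\) is invertible on \(G\) because
\(1\leq m\leq\ell M\leq Y\).  Hence \(\chi\neq0\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:general} to \(G_p\), with \(c=K^{-1/5}\).  A nonzero
character of \(G_p\) has the form \(x\mapsto tx/p\) with \(t\neq0\).  A
closed arc of length \(2C/n\) contains at least
\(\lfloor2Cp/n\rfloor\geq Cp/n\) consecutive multiples of \(1/p\), and
these give a gap of \(tA\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nets}]
Put \(n=\lfloor C/\eps\rfloor\).  If \(\eps_0\) is small, then
\(n_0\leq n\leq\eps^{-2}\), so Theorem~\ref{thm:main} applies after halving
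\(c\).  Every set of at most \(n\) residues then misses a progression of
length at least \(Cp/n\geq\eps p\).
\end{proof}

\begin{remark}[Scope of the result]
The exponent \(1/5\) comes from the requirement
\((YR)^{|S|}\leq q(G)^{1/2}\) in Lemma~\ref{lem:character}, and we do not
expect it to be optimal.  Reaching a power of \(p\) would need a further
idea.  The merging step may produce a number of generators of order
\(\log n\), and making each of them small to within \(1/n\) already
requires \(\log p\) to be of order at least \((\log n)^2\).
\end{remark}

\begin{remark}[Attribution of the ingredients]
Passing from relations of bounded length to short coordinates, and charging
every enlargement of the structure to a definite gain, follows Cao and Yuan
\cite{CaoYuan} and the density increment of Bedert \cite{Bedert}.  The
doubling of the sets \(B(a)\) is modelled on rank bounds for two-query
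codes and Sylvester--Gallai configurations; see Dvir and Shpilka
\cite{DvirShpilka} and Saxena and Seshadhri \cite{SaxenaSeshadhri}.
Lemma~\ref{lem:rational} adapts a result of Alon and Peres
\cite{AlonPeres}.  The quantity \(\Delta\) is the usual error term of the
Chen--Stein method \cite{AGG}, and the recursion in Lemma~\ref{lem:sieve}
is a form of the matching trees used for independence complexes by
Bousquet-M\'elou, Linusson, and Nevo \cite{BLN}.  The contributions made
here are the stable frames, the division by a prime chosen between two
multiplicity scales, and the sieve restricted to free sets.
\end{remark}

\end{document}
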